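\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A sharp quadratic bound for robust limit cycles\\
of planar polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}
Let $X$ be a polynomial vector field of degree at most $d$ in the real plane
and let $\delta>0$. We prove that at most $10^5d^2/\delta^2$ disjoint
Poincar\'e--Bendixson annuli can have their boundary crossed by $X$ at an angle
of at least $\delta$. We deduce that, by turning each vector of $X$ through an
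angle of at most $\delta$, one obtains a field with $O(d^2/\delta^2)$ closed
orbits. Nothing is assumed about the coefficients, the singular points or the
position of the cycles. The exponent of $d$ is optimal for every
$\delta<\pi/2$, so this determines the order of growth in a coarse version of
Hilbert's sixteenth problem.

\tableofcontents

\section{Introduction}

Let $X=(P,Q)$ be a vector field on $\R^2$ whose components are polynomials of
degree at most $d$, where $d\geq 1$. A closed orbit of $X$ is a non-constant
periodic trajectory, and a limit cycle is an isolated closed orbit. The second
part of Hilbert's sixteenth problem asks for the supremum $H(d)$ of the number
of limit cycles of such fields, and Smale's thirteenth problem \cite{Smale} asks
whether it is bounded by a power of $d$. Since $X$ has about $d^2$ coefficients,
one might expect a quadratic answer. However, Christopher and Lloyd \cite{CL}
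found fields of arbitrarily large degree $d$ with at least $cd^2\log d$ limit
cycles, for some $c>0$.

The classical way to exhibit a closed orbit is to trap it between two curves
transverse to the field. Let $0<\delta\leq\pi/2$. We call
\emph{$\delta$-barrier} a simple closed curve of class $C^1$ along which $X$
does not vanish and makes an angle at least $\delta$ with the tangent line. The
field then points outwards at every point of the curve, or inwards at every
point, and we say that the barrier is \emph{positive} or \emph{negative}
accordingly. A \emph{$\delta$-annulus} is a compact annulus which contains no
zero of $X$ and is bounded by two $\delta$-barriers of opposite signs. By the
Poincar\'e--Bendixson theorem, it contains a closed orbit of $X$. It also
contains one for every smooth field which has no zero there and whose direction
differs from that of $X$ by less than $\delta$.

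How many cycles can be robust in this sense? We measure this in two ways. First,
we denote by $N_\delta(X)$ the supremum of the number of pairwise disjoint
$\delta$-annuli of $X$. Next, for every smooth function $\psi:\R^2\to\R$,
possibly constant, we denote by $X_\psi$ the field obtained by rotating each
vector $X(p)$ through the angle $\psi(p)$. We define the \emph{coarse Hilbert
number} by
\[
H_\delta(d)=\sup_{\deg X\leq d}\ \inf_{|\psi|\leq\delta}\
\#\{\text{closed orbits of }X_\psi\}.
\]

\subsection{Upper estimates}

\begin{Theorem}\label{thA}
Let $X$ be a planar polynomial vector field of degree at most $d$ and let
$0<\delta\leq\pi/2$. Then,
\[
N_\delta(X)\leq 10^5\,\frac{d^2}{\delta^2}.
\]
\end{Theorem}

The closed orbits which are not robust can moreover be removed simultaneously.

\begin{Theorem}\label{thB}
Under the hypotheses of Theorem \ref{thA}, there exists a smooth function
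$\psi:\R^2\to[-\delta,\delta]$ such that $X_\psi$ has at most
$2\cdot10^6\,d^2/\delta^2$ closed orbits, all of them hyperbolic.
\end{Theorem}

Let us say that a closed orbit $\gamma$ of $X$ is \emph{$\delta$-persistent}
when there is a continuous family $(\gamma_\theta)_{|\theta|\leq\delta}$ such
that $\gamma_0=\gamma$ and $\gamma_\theta$ is a closed orbit of $X_\theta$.

\begin{Corollary}\label{corP}
Let $X$ be a planar polynomial vector field of degree at most $d$ and let
$0<\delta<\pi/2$. Then, $X$ has at most $10^5d^2/\delta^2$ closed orbits which
are $\delta$-persistent.
\end{Corollary}

These results come from an inequality valid for fields of class $C^2$, see
Theorem \ref{thG}. It bounds $N_\delta(X)$ in terms of the zeros of $X$ and of
the number of critical points of linear functions on its isoclines. It also
gives a bound linear in the degree for Li\'enard equations, and a bound
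independent of the degree for fields with a given number of monomials, see
Corollary \ref{corF}.

\subsection{Lower estimates and the coarse Hilbert number}

\begin{Theorem}\label{thL}
For every $d\geq3$ and every $0<\delta<\pi/2$, there exists a planar polynomial
vector field $X$ of degree at most $d$ such that
$N_\delta(X)\geq\lfloor (d+3)/6\rfloor^2$.
\end{Theorem}

\begin{Corollary}\label{corH}
For every $d\geq3$ and every $0<\delta<\pi/2$,
\[
\Big\lfloor\frac{d+3}{6}\Big\rfloor^2\leq H_\delta(d)\leq
2\cdot10^6\,\frac{d^2}{\delta^2}.
\]
\end{Corollary}

For fixed $\delta$, the coarse Hilbert number thus has order exactly $d^2$,
unlike $H(d)$. We stress that our estimates degenerate as $\delta$ tends to zero
and give no bound on $H(d)$ itself. Some dependence on $\delta$ is unavoidable,
see Remark \ref{remCL}, but we do not claim that $\delta^{-2}$ is the best one.

\subsection{Some related results}

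We refer to \cite{Il02} for the history of Hilbert's sixteenth problem. The
finiteness of the number of limit cycles of a single polynomial field is the
subject of the books of \'Ecalle \cite{Ecalle} and Ilyashenko \cite{Il91}, which
we do not use. The closest results known to us are the restricted versions of
the problem, in which the bound may depend on parameters that measure the
distance to degenerate situations. Ilyashenko and Panov \cite{IP} treated a
class of Li\'enard equations in this way, and Ilyashenko and Llibre \cite{IL}
treated quadratic fields. Their restrictions differ from ours and their bounds
are iterated exponentials. To our knowledge, no bound of order $d^2$ was
available for the robust cycles of arbitrary polynomial fields. The
infinitesimal version of the problem was solved by Binyamini, Novikov and
Yakovenko \cite{BNY}, and random fields were studied by Lundberg \cite{Lundberg}.

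The principle of recovering a bound of B\'ezout type by discarding small
oscillations, as well as the word ``coarse'', is taken from the work of
Buhovsky, Payette, I.~Polterovich, L.~Polterovich, Shelukhin and
Stojisavljevi\'c \cite{BPPPSS} on nodal sets. The families $(X_\theta)$ were
introduced by Duff \cite{Duff}, and \S\ref{rotated} recalls his theory. Comparing
trajectories with algebraic curves through their points of contact is a basic
tool of Khovanskii \cite{Kh}. Multiplying cycles by a polynomial substitution
is an idea of \cite{CL}.

We prove the lower estimates in Section \ref{lower} and the upper estimates in
Section \ref{upper}. The standard facts on planar flows used below can be found
in \cite{Perko}.

\section{Lower estimates for the number of robust cycles}\label{lower}

\subsection{Statement of the result}

\begin{Proposition}\label{propL}
Let $k,l\geq1$ and $0<\delta<\pi/2$. There exists a polynomial field $X$ of
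degree at most $6k-3$ in $x$, at most $6l-3$ in $y$, and of total degree at most
$6\max(k,l)-3$, such that $N_\delta(X)\geq kl$.
\end{Proposition}

\begin{proof}
We implant $kl$ small copies of one local model. Let $J$ be the rotation through
$\pi/2$. Choose $\epsilon>0$ with $\arctan\frac{3}{4\epsilon}>\delta$ and set
\[
V(p)=(1-|p|^2)\,p+\epsilon Jp .
\]
This cubic field vanishes only at the origin. It crosses the circle
$\{|p|=1/2\}$ outwards at the angle $\arctan\frac3{4\epsilon}$ and the circle
$\{|p|=2\}$ inwards at the angle $\arctan\frac3\epsilon$. Hence
$A=\{1/2\leq|p|\leq2\}$ is a $\delta$-annulus for every field which is
uniformly close enough to $V$ on $A$.

By Hermite interpolation, there is a polynomial $s_k$ of degree at most $2k-1$
with $s_k(i)=0$ and $s_k'(i)=1$ for $1\leq i\leq k$. For $M>0$, the field
\[
X(x,y)=V\big(Ms_k(x),Ms_l(y)\big)
\]
has the required degrees. For $1\leq i\leq k$ and $1\leq j\leq l$, the vector
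$X\big((i,j)+p/M\big)$ converges to $V(p)$ uniformly on $A$ as $M\to\infty$. For
large $M$, the sets $(i,j)+A/M$ are therefore disjoint $\delta$-annuli of $X$.
\end{proof}

\subsection{Proof of Theorem \ref{thL} and Corollary \ref{corH}}

Theorem \ref{thL} is the case $k=l=\lfloor(d+3)/6\rfloor$ of Proposition
\ref{propL}. Apply it with some $\delta'\in(\delta,\pi/2)$. If
$|\psi|\leq\delta$, the field $X_\psi$ has the same zeros as $X$ and crosses
every $\delta'$-barrier of $X$ in the same direction as $X$. It thus has a
closed orbit in every $\delta'$-annulus of $X$. This proves the lower bound of
Corollary \ref{corH}. The upper bound is Theorem \ref{thB}. \hfill$\Box$

\section{Upper estimates for the number of robust cycles}\label{upper}

\subsection{Statement of the results}

Let $X=(P,Q)$ be a vector field of class $C^2$ on $\R^2$. We denote by $Z$ its
zero set and by $z(X)$ the number of connected components of $Z$. For
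$b,c\in\R$, we set
\[
g_c=P\sin c-Q\cos c,\qquad \partial_b=\cos b\ \partial_x+\sin b\ \partial_y .
\]
We denote by $\nu(X)$ the supremum over $(b,c)$ of the number of solutions in
$\R^2$ of the system
\begin{equation}\label{system}
g_c=0,\qquad \partial_b\,g_c=0
\end{equation}
which are non-degenerate, meaning that the Jacobian determinant does not vanish
there. These solutions are the Morse critical points of the linear function
$x\sin b-y\cos b$ on the regular part of the curve $\{g_c=0\}$. Note that
$z(X_\theta)=z(X)$ and $\nu(X_\theta)=\nu(X)$ for every constant $\theta$.

\begin{Theorem}\label{thG}
Let $X$ be a vector field of class $C^2$ on $\R^2$ such that $z(X)$ and $\nu(X)$
are finite. Then, for every $0<\delta\leq\pi/2$,
\[
N_\delta(X)\leq 2z(X)+7\cdot10^4\,\frac{\nu(X)}{\delta^2}.
\]
\end{Theorem}

\begin{Theorem}\label{thR}
Under the hypotheses of Theorem \ref{thG}, assume that $X$ is real analytic.
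\begin{enumerate}
\item For all $\theta$ outside at most $4z(X)$ classes modulo $\pi$, the field
$X_\theta$ has finitely many closed orbits.
\item For every $0<\delta\leq\pi/2$, there exists a smooth function
$\psi:\R^2\to[-\delta,\delta]$ such that $X_\psi$ has at most
$6z(X)+12\cdot10^5\,\nu(X)/\delta^2$ closed orbits, all of them hyperbolic.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of Theorems \ref{thA} and \ref{thB}]
When $X$ has degree at most $d$, B\'ezout's theorem gives $\nu(X)\leq d(d-1)$
and Milnor's bound \cite{Milnor} gives $z(X)\leq d(2d-1)$. It remains to apply
Theorems \ref{thG} and \ref{thR} and to note that $\delta^2<3$.
\end{proof}

\begin{Corollary}\label{corF}
Let $0<\delta\leq\pi/2$.
\begin{enumerate}
\item If $P$ and $Q$ have degree at most $r\geq1$ in $x$ and at most $s\geq1$ in
$y$, then $N_\delta(X)\leq2\cdot10^5\,rs/\delta^2$. In particular, a Li\'enard
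field $(y-F(x),-x)$ with $\deg F\leq d$ satisfies
$N_\delta(X)\leq2\cdot10^5\,d/\delta^2$.
\item For every family of planar vector fields definable in an o-minimal
expansion of the real field, there exists $C$ such that
$N_\delta(X)\leq C/\delta^2$ for all $\delta$ and all members $X$ of class
$C^2$. In particular, this holds for polynomial fields with at most $m$
monomials, with a constant $C$ which depends only on $m$.
\end{enumerate}
\end{Corollary}

By Proposition \ref{propL}, the order $rs$ is optimal when $r,s\geq3$ and
$\delta<\pi/2$.

\begin{proof}
Fix finitely many disjoint $\delta$-annuli of $X$ and let $\delta'<\delta$. They
are $\delta'$-annuli of $X+v$ for every small constant vector $v$. By Sard's
theorem, we can choose $v$ such that all zeros of $X+v$ are non-degenerate.
B\'ezout's theorem in $\mathbb P^1\times\mathbb P^1$ then bounds both $z(X+v)$
and $\nu(X+v)$ by $2rs$. We apply Theorem \ref{thG} and let $\delta'$ tend to
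$\delta$.

In a definable family of sets, the number of connected components is uniformly
bounded \cite{vdD}. This bounds $z(X)$. It also bounds $\nu(X)$, since the
non-degenerate solutions of (\ref{system}) form a discrete definable set.
Finally, a power $x^k$ equals $|x|^k$ or $\mathrm{sign}(x)|x|^k$. The fields
with at most $m$ monomials thus belong to a family definable in the real
exponential field, which is o-minimal \cite{Wilkie}.
\end{proof}

Let us describe the idea behind Theorem \ref{thG}. When the isoclines of $X$ are
straight lines, its trajectories solve a d'Alembert equation, and the holonomy
from one isocline to another is affine. An affine return map cannot have two
isolated fixed points. We make this quantitative by following the ratio in which
three nested closed curves divide the isoclines. Along the way, this ratio
drifts by a definite amount in one direction. Since it has to come back to its
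initial value, the isoclines must bend, and their total bending is controlled
by $\nu(X)$.

\subsection{The weight of the isoclines}

In \S\S\,3.2--3.4, we fix $X$ and $\delta$ as in Theorem \ref{thG}. For every
$a\in\R$, we denote by $\|a\|$ its distance to $\pi\Z$. Let
$\varphi:\R^2\setminus Z\to\R/2\pi\Z$ be the argument of $X$. The isocline of
angle $c$ is
\[
C_c=\{p\in\R^2\setminus Z\ |\ \varphi(p)\equiv c \bmod \pi\}.
\]
By Sard's theorem, almost every $c$ is a regular value of $\varphi$ modulo
$\pi$. For such a value, $C_c$ is a one-dimensional submanifold of class $C^2$,
closed in $\R^2\setminus Z$. We denote by $\beta:C_c\to\R/\pi\Z$ the direction
of its tangent line, which is a map of class $C^1$. The \emph{weight} of a Borel
subset $E$ of $C_c$ is
\[
w(E)=\int_E\frac{|d\beta|}{\max(\|\beta-c\|,\delta)^2}.
\]

\begin{Lemma}\label{lemW}
For every regular value $c$, we have $w(C_c)\leq4\nu(X)/\delta$.
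\end{Lemma}

\begin{proof}
Since $g_c=|X|\sin(c-\varphi)$, the gradient of $g_c$ does not vanish on $C_c$,
and $\partial_bg_c=\pm|\nabla g_c|\sin(\beta-b)$ along this curve. Hence every
point of $C_c$ where $\beta=b$ and $d\beta\neq0$ is a non-degenerate solution of
(\ref{system}). The area formula gives
\[
w(C_c)\leq\nu(X)\int_{-\pi/2}^{\pi/2}\frac{d\alpha}{\max(|\alpha|,\delta)^2}
\leq\frac{4\nu(X)}{\delta}.\qedhere
\]
\end{proof}

We set $n=\lceil8\pi/\delta\rceil$ and $\eta=\pi/n$, so that $n\leq27/\delta$
and $\eta\leq\delta/8$. We choose $c_0$ such that all the numbers $c_0+k\eta$
are regular values, and we denote by $\cC$ the disjoint union of the $n$
isoclines $C_{c_0+k\eta}$, $0\leq k<n$. The weight defines a measure on $\cC$,
and by Lemma \ref{lemW},
\begin{equation}\label{total}
w(\cC)\leq108\,\nu(X)/\delta^2 .
\end{equation}

\subsection{Three nested barriers}

\begin{Definition}
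An alternating ring is a compact annulus $A$, disjoint from $Z$, with the
following properties. Its inner boundary $\Gamma_1$ and its outer boundary
$\Gamma_3$ are $\delta$-barriers of the same sign, and its interior contains a
$\delta$-barrier $\Gamma_2$ of the opposite sign which surrounds $\Gamma_1$.
\end{Definition}

\begin{Proposition}\label{propK}
Every alternating ring $A$ satisfies $w(\cC\cap A)\geq1/320$.
\end{Proposition}

The proof occupies the rest of this paragraph. Since $1/(2\delta)>1/320$, we may
assume that
\begin{equation}\label{small}
w(\cC\cap A)<\frac1{2\delta}.
\end{equation}
Changing $X$ into $-X$ affects neither the isoclines nor their weight, so we may
also assume that $\Gamma_1$ and $\Gamma_3$ are positive and that $\Gamma_2$ is
negative.

\subsubsection{Three closed orbits}

The Poincar\'e--Bendixson theorem provides a closed orbit $\gamma$ of $X$
strictly between $\Gamma_1$ and $\Gamma_2$, and a closed orbit $\gamma'$
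strictly between $\Gamma_2$ and $\Gamma_3$. Every closed orbit surrounds a zero
and $A$ contains none, so both of them surround $\Gamma_1$. After applying a
reflection to the whole configuration, we may assume that $\gamma$ runs
counterclockwise.

The rotated field $Y=X_{-\delta/4}$ then points outwards along $\gamma$, and it
still points inwards along $\Gamma_2$. It thus has a closed orbit $\mu$ strictly
between $\gamma$ and $\Gamma_2$, which surrounds $\gamma$ for the same reason as
before. We denote by $B$ the compact annulus bounded by $\gamma$ and $\gamma'$.

\begin{Lemma}\label{lemArcs}
The set $\cC\cap B$ is a finite union of disjoint arcs joining $\gamma$ to
$\gamma'$, each of which meets $\mu$ exactly once. On each arc, $\varphi$ is
constant, and the tangent vector directed from $\gamma$ to $\gamma'$ has
argument $\varphi-\alpha$, with
\begin{equation}\label{alpha}
\delta/2<\alpha<\pi-\delta/2 .
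\end{equation}
Moreover, $\mu$ and $\gamma'$ run counterclockwise.
\end{Lemma}

\begin{proof}
Let $K\subset C_c$ be a connected component of the intersection of $\cC$ with
the interior of $A$. By connectedness, $\varphi$ is constant on $K$. The
function $\|\beta-c\|$ cannot take both a value at most $\delta/2$ and a value
at least $\delta$ on the closure of $K$. Indeed, this would give
$w(K)\geq(\delta/2)\delta^{-2}$, against (\ref{small}). In particular, $K$ is
not a closed curve, since a closed curve has tangent lines in all directions.
As $C_c\cap A$ is compact, $K$ is an arc whose two ends lie on $\partial A$.

Suppose that $\|\beta-c\|\leq\delta/2$ at some point of $K$. Then
$\|\beta-c\|<\delta$ on the closure of $K$, and we can orient $K$ so that its
tangent vector makes an angle less than $\delta$ with $X$. At every point of a
$\delta$-barrier, this vector is transverse to the barrier and points to the
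same side as $X$. Since $X$ enters $A$ along $\Gamma_1$ and leaves it along
$\Gamma_3$, the arc $K$ starts on $\Gamma_1$ and ends on $\Gamma_3$. But it can
cross $\Gamma_2$ only inwards, which is a contradiction.

Hence $\|\beta-c\|>\delta/2$ on $K$. The fields $X$ and $Y$ are thus transverse
to $K$ and point to one and the same side of it. All the crossings of $K$ with
$\gamma$ therefore take place in the same direction, so there is at most one.
The same holds for $\mu$ and $\gamma'$. If $K$ meets $B$, it has to enter $B$
and to leave it, so it crosses each of $\gamma$, $\mu$ and $\gamma'$ exactly
once. There are finitely many such arcs, since $\cC$ meets the compact curve
$\gamma$ transversally.

The exterior of $\gamma$ lies to the right of $X$, which gives (\ref{alpha}).
Finally, $\varphi$ has degree one along $\gamma$, so there are at least two
arcs. They cross $\mu$ and $\gamma'$ outwards, to the right of $Y$ and of $X$
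respectively. These two orbits thus run counterclockwise.
\end{proof}

Let $I_j$, $j\in\Z/q\Z$, be the arcs of Lemma \ref{lemArcs}, numbered
counterclockwise. They cut $B$ into closed quadrilaterals $D_j$, where $D_j$
lies between $I_j$ and $I_{j+1}$. The interior of $D_j$ is connected and
disjoint from $\cC$, so $\varphi(D_j)$ is contained in a closed interval $T_j$
of length $\eta$. We denote by $x_j$, $m_j$ and $y_j$ the points where $I_j$
meets $\gamma$, $\mu$ and $\gamma'$, and we set
\[
a_j=m_j-x_j,\qquad b_j=y_j-m_j,\qquad
u_j=\frac{m_{j+1}-m_j}{|m_{j+1}-m_j|}.
\]

If the arguments of the tangent vectors to an oriented arc fill an interval of
length less than $\pi$, then the chord of this arc is non-zero and its argument
belongs to the same interval. We deduce the following facts.
\begin{enumerate}
\item[(i)] The arguments of $x_{j+1}-x_j$ and $y_{j+1}-y_j$ belong to $T_j$,
while the argument $\omega_j$ of $u_j$ belongs to $T_j-\delta/4$.
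\item[(ii)] The arguments of $a_j$ and $b_j$ are arguments of tangent vectors to
$I_j$.
\end{enumerate}
Let $\varphi_j$ be the value of $\varphi$ on $I_j$. It belongs to
$T_{j-1}\cap T_j$. Since $\eta\leq\delta/8$, it follows from (i) that, for the
nearest determinations of the arguments,
\begin{equation}\label{omega}
|\omega_{j-1}-\varphi_j|\leq\frac{3\delta}8,\qquad
|\omega_j-\varphi_j|\leq\frac{3\delta}8,\qquad
|\omega_j-\omega_{j-1}|\leq\frac\delta4 .
\end{equation}
We introduce the linear forms
\[
h_j(v)=\det(v,u_j)=|v|\sin(\omega_j-\arg v).
\]
By (ii), (\ref{alpha}) and (\ref{omega}), both $h_{j-1}$ and $h_j$ are positive
at $a_j$ and at $b_j$. We may thus define
\[
S=\sum_{j\in\Z/q\Z}\Big(\log\frac{h_j(a_{j+1})}{h_j(a_j)}
+\log\frac{h_j(b_j)}{h_j(b_{j+1})}\Big).
\]

\subsubsection{Two estimates for the sum $S$}

\begin{Lemma}\label{lemLow}
We have $S\geq\sin(\delta/8)$.
\end{Lemma}

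\begin{proof}
By (i), the directions of $x_{j+1}-x_j$ and $y_{j+1}-y_j$ are obtained from that
of $u_j$ by counterclockwise rotations through angles in $[\delta/8,3\delta/8]$.
Since $h_j(m_{j+1}-m_j)=0$, we get
\begin{align*}
h_j(a_{j+1})-h_j(a_j)&=-h_j(x_{j+1}-x_j)\geq0,\\
h_j(b_j)-h_j(b_{j+1})&=-h_j(y_{j+1}-y_j)\geq|y_{j+1}-y_j|\sin(\delta/8).
\end{align*}
The point $m_j$ lies in the convex hull of $\gamma'$, so
$h_j(b_j)\leq|b_j|\leq\diam\gamma'$. The inequality $\log(s/t)\geq(s-t)/s$ for
positive $s$ and $t$ now yields
\[
S\geq\frac{\sin(\delta/8)}{\diam\gamma'}\sum_j|y_{j+1}-y_j| .
\]
Between $y_j$ and $y_{j+1}$, the direction of $\gamma'$ stays in an interval of
length $\eta$. The last sum is thus at least $\cos\eta$ times the length of
$\gamma'$. This length is at least $2\diam\gamma'$, and $\cos\eta\geq1/2$.
\end{proof}

\begin{Lemma}\label{lemUp}
We have $S\leq4\pi^2\delta\sum_jw(I_j)$.
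\end{Lemma}

\begin{proof}
Grouping the terms which involve the same arc, we write $S=\sum_jS_j$, with
\[
S_j=\log\frac{h_{j-1}(a_j)\,h_j(b_j)}{h_j(a_j)\,h_{j-1}(b_j)} .
\]
The lengths of $a_j$ and $b_j$ cancel in this quotient, which is the cross-ratio
of four directions. If $G(\omega,\beta)=\log\sin(\omega-\beta)$, then
\[
S_j=G(\omega_{j-1},\arg a_j)-G(\omega_j,\arg a_j)
-G(\omega_{j-1},\arg b_j)+G(\omega_j,\arg b_j).
\]
Up to sign, $S_j$ is therefore the integral of
$\partial_\omega\partial_\beta G=\sin^{-2}(\omega-\beta)$ over the rectangle
where $\omega$ lies between $\omega_{j-1}$ and $\omega_j$, and $\beta$ lies
between $\arg a_j$ and $\arg b_j$.

By (ii), every such $\beta$ is the argument of a tangent vector to $I_j$. We
write it $\beta=\varphi_j-\alpha$, where $\alpha$ satisfies (\ref{alpha}). By
(\ref{omega}), the number $\omega-\beta$ belongs to $(0,\pi)$ and
\[
\|\omega-\beta\|\geq\|\alpha\|-\frac{3\delta}8\geq\frac18\max(\|\alpha\|,\delta).
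\]
Hence $\sin(\omega-\beta)\geq\max(\|\alpha\|,\delta)/(4\pi)$ on the rectangle.
For fixed $\omega$, the integral in $\beta$ is thus at most $16\pi^2w(I_j)$. By
(\ref{omega}), $\omega$ ranges over an interval of length at most $\delta/4$, so
$|S_j|\leq4\pi^2\delta\,w(I_j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propK}]
Since $\delta\leq\pi/2$, we have $\sin(\delta/8)\geq0.124\,\delta$. Lemmas
\ref{lemLow} and \ref{lemUp} then give
\[
w(\cC\cap A)\geq\sum_jw(I_j)\geq\frac{0.124}{4\pi^2}>\frac1{320}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thG}}

Consider $N$ pairwise disjoint $\delta$-annuli. We call \emph{type} of such an
annulus the set of connected components of $Z$ which it surrounds. This set is
non-empty, because the annulus contains a closed orbit and no zero. Two types
are either disjoint or contained one in the other. A family of non-empty subsets
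of a set of $z(X)$ elements with this property has at most $2z(X)$ members, so
at most $2z(X)$ types occur.

The annuli of a given type are nested, and there is no zero of $X$ between two
of them. If there are $k$ of them, we form $\lfloor k/2\rfloor$ disjoint pairs
of consecutive ones. In each pair, let $\Gamma_1$ and $\Gamma_2$ be the inner
and outer boundaries of the inner annulus, and let $\Gamma_3$ be the boundary
curve of the outer annulus which has the same sign as $\Gamma_1$. The region
between $\Gamma_1$ and $\Gamma_3$ is an alternating ring. It meets no annulus of
the collection apart from these two, for such an annulus would lie between them
and have the same type. The rings obtained in this way are therefore pairwise
disjoint, and there are at least $(N-2z(X))/2$ of them. By Proposition
\ref{propK} and (\ref{total}),
\[
\frac{N-2z(X)}{2}\cdot\frac1{320}\leq\frac{108\,\nu(X)}{\delta^2}.
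\]
The result follows, since $2\cdot320\cdot108<7\cdot10^4$. \hfill$\Box$

\subsection{Closed orbits of the rotated fields}\label{rotated}

We now assume that $X$ satisfies the hypotheses of Theorem \ref{thR}. We denote
by $\Omega$ the union of the closed orbits of all the fields $X_\theta$,
$\theta\in\R$. Lemmas \ref{lemDuff} and \ref{lemComp} belong to the theory of
Duff \cite{Duff}, see also \cite{Perko}. We include their proofs in the form
that we need.

\begin{Lemma}\label{lemDuff}
The set $\Omega$ is open. Every $p\in\Omega$ lies on a closed orbit of
$X_\theta$ for a unique $\theta=\Theta(p)$ modulo $\pi$, and the map
$\Theta:\Omega\to\R/\pi\Z$ is analytic. This closed orbit is hyperbolic if and
only if $d\Theta(p)\neq0$.
\end{Lemma}

\begin{proof}
If $\theta'\not\equiv\theta$ modulo $\pi$, the field $X_{\theta'}$ crosses a
closed orbit of $X_\theta$ transversally and always in the same direction. No
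closed orbit of $X_{\theta'}$ can therefore meet it, which proves uniqueness.

Let $p_0$ lie on a closed orbit of $X_{\theta_0}$ of period $T$. For
$(p,\theta)$ near $(p_0,\theta_0)$, follow the trajectory of $X_\theta$ from $p$
until it returns, after a time close to $T$, to the line through $p$ orthogonal
to $X_{\theta_0}(p_0)$. The displacement $D(p,\theta)$ along this line is an
analytic function. Since $\det(X_\theta,\partial_\theta X_\theta)=|X|^2$, the
variational equation shows that $\partial_\theta D(p_0,\theta_0)$ is a non-zero
multiple of
\[
\int_0^T\exp\Big(-\int_0^t\operatorname{div}X_{\theta_0}\,ds\Big)|X|^2\,dt>0,
\]
where the integrals are taken along the orbit. By the implicit function theorem,
$\{D=0\}$ is locally the graph of an analytic function of $p$, which is
$\Theta$. Finally, the derivative of $D$ along the line equals the multiplier of
the orbit minus one. As $\Theta$ is constant along the orbit, this derivative
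vanishes exactly when $d\Theta$ does.
\end{proof}

The same proof applies to smooth fields, with a smooth map $\Theta$.

The line field spanned by $X_\Theta$ defines an analytic foliation of $\Omega$
whose leaves are the closed orbits of the fields $X_\theta$. A foliation of a
planar open set by circles is a product near each leaf, and the enclosed area is
locally strictly monotone on its leaf space. Hence every connected component $U$
of $\Omega$ is an open annulus, smoothly fibred by leaves $\gamma_t$,
$0<t<1$, which grow with $t$. On $U$, we lift $\Theta$ to a real function of $t$.
The fields $X_{\Theta(t)}$ orient all these leaves in the same way. We deduce the
following.
\begin{enumerate}
\item[$(*)$] The field $X_\theta$ makes the constant angle
$\|\Theta(t)-\theta\|$ with $\gamma_t$, and the side to which it points is
determined by the sign of $\sin(\Theta(t)-\theta)$.
\end{enumerate}

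\begin{Lemma}\label{lemComp}
The set $\Omega$ has at most $2z(X)$ connected components.
\end{Lemma}

\begin{proof}
We define the type of a leaf as in \S3.4. At most $2z(X)$ types occur, so it is
enough to prove that two leaves of the same type lie in the same component. They
bound a compact annulus $A$ disjoint from $Z$. Let $U$ be the component of the
inner leaf, and suppose that it does not contain the outer one. Then
$\gamma_t\subset A$ for all $t$ close to $1$.

Let $\Delta$ be the union of the open discs bounded by the leaves of $U$. It
contains $U$, and its boundary $\partial\Delta\subset A$ is the Hausdorff limit
of $\gamma_t$ as $t\to1$. Choose $t_k\to1$ such that $\Theta(t_k)$ converges to
some $\theta$ modulo $2\pi$. The compact set $\partial\Delta$ is then invariant
under $X_\theta$ and contains no zero. By the Poincar\'e--Bendixson theorem, it
contains a closed orbit of $X_\theta$. This orbit lies in $\Omega$ and in the
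closure of $U$, hence in $U$. This contradicts $U\cap\partial\Delta=\emptyset$.
\end{proof}

\begin{Lemma}\label{lemLim}
On every component of $\Omega$, the function $\Theta(t)$ has finite limits as
$t\to0$ and as $t\to1$.
\end{Lemma}

\begin{proof}
Suppose that there is no finite limit at one end. Then either $\Theta$ crosses
some fixed interval infinitely many times, or it tends to $\pm\infty$. In both
cases, there exist $\theta\in\R$, $\epsilon\in(0,\pi/2)$ and infinitely many
disjoint compact intervals on each of which $\Theta-\theta$ has the end values
$k\pi-\epsilon$ and $k\pi+\epsilon$, in some order and for some $k\in\Z$. By
$(*)$, they provide infinitely many disjoint $\epsilon$-annuli of $X_\theta$.
This contradicts Theorem \ref{thG}.
\end{proof}

\begin{Remark}\label{remCL}
The factor $\delta^{-2}$ in Theorem \ref{thA} and Corollary \ref{corH} cannot be
replaced by a constant. Indeed, let $X$ have $k$ limit cycles. Near each of
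them, $\Theta$ is non-constant, so it takes all small positive values or all
small negative values modulo $\pi$. By $(*)$, there exist $\theta$ and
$\delta>0$ such that $N_\delta(X_\theta)\geq k/2$. By \cite{CL}, the ratio
$k/d^2$ can be arbitrarily large.
\end{Remark}

\subsection{Proof of Theorem \ref{thR}}

By Lemmas \ref{lemComp} and \ref{lemLim}, the limits of $\Theta$ at the ends of
the components of $\Omega$ form at most $4z(X)$ classes modulo $\pi$. Let
$\theta$ lie outside these classes. The closed orbits of $X_\theta$ are the
leaves on which $\Theta\equiv\theta$ modulo $\pi$. In each component, the
corresponding parameters $t$ form a compact subset of $(0,1)$. This subset is
discrete, since otherwise the analytic function $\Theta$ would be constant on
the component and $\theta$ would be one of its limits modulo $\pi$. It is thus
finite, which proves the first part.

For the second part, we set $\epsilon=\delta/3$ and choose such a $\theta$ in
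$(0,\epsilon)$. After replacing $X$ with $X_\theta$, we may assume that $X$ has
finitely many closed orbits, and we look for a function $\psi$ with
$|\psi|\leq2\epsilon$.

In each component of $\Omega$, consider the connected components $L$ of the open
set $\{t\ |\ \|\Theta(t)\|<\epsilon\}$ on which $\|\Theta\|$ vanishes somewhere.
There are finitely many of them. On such an interval $L$, the function $\Theta$
takes its values in $(k\pi-\epsilon,k\pi+\epsilon)$ for some $k\in\Z$, and
$\Theta-k\pi$ has a constant sign near each end. We choose a smooth function
$\widetilde\Theta:L\to(k\pi-\epsilon,k\pi+\epsilon)$ which coincides with
$\Theta$ near the ends of $L$, as follows. If the two signs agree, we require
that $\widetilde\Theta$ avoid the value $k\pi$. If they differ, we require that
it take this value exactly once, with non-zero derivative. Outside these
intervals, we set $\widetilde\Theta=\Theta$. The function
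$\psi=\Theta-\widetilde\Theta$ has compact support in $\Omega$. It extends by
zero to a smooth function on $\R^2$ with $|\psi|\leq2\epsilon$.

Each leaf $\gamma_t$ is a closed orbit of the field obtained by rotating
$X_\psi$ through the constant angle $\widetilde\Theta(t)$. It is thus a closed
orbit of $X_\psi$ when $\widetilde\Theta(t)\in\pi\Z$, and this orbit is
hyperbolic by the smooth version of Lemma \ref{lemDuff}. Every other leaf is
transverse to $X_\psi$ and meets none of its closed orbits. A closed orbit of
$X_\psi$ disjoint from $\Omega$ would be a closed orbit of $X$, which is
impossible by the definition of $\Omega$. The closed orbits of $X_\psi$ are
therefore in bijection with the intervals $L$ for which the two signs differ.

At most $4z(X)$ of these intervals have $0$ or $1$ as an end. For each of the
others, the end values of $\Theta$ are $k\pi-\epsilon$ and $k\pi+\epsilon$. By
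$(*)$, the union of the leaves $\gamma_t$, $t\in L$, then contains a
$(\delta/4)$-annulus of $X$, and these annuli are pairwise disjoint. By Theorem
\ref{thG}, the number of closed orbits of $X_\psi$ is at most
\[
4z(X)+N_{\delta/4}(X)\leq6z(X)+16\cdot7\cdot10^4\,\frac{\nu(X)}{\delta^2},
\]
which proves the second part. \hfill$\Box$

\subsection{Proof of Corollary \ref{corP}}

Let $\gamma$ be a $\delta$-persistent closed orbit. The family which contains it
consists of leaves $\gamma_{t(\theta)}$ of one component of $\Omega$, where $t$
is continuous and $\Theta(t(\theta))=\theta+k\pi$ for some fixed $k\in\Z$. In
particular, $t$ is injective, and the image of $(-\delta,\delta)$ is a connected
component of $\{t\ |\ \|\Theta(t)\|<\delta\}$. The union of the corresponding
leaves contains no closed orbit of $X$ other than $\gamma$. Distinct
$\delta$-persistent orbits thus give disjoint open annuli. By $(*)$, each of
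them contains a $\delta'$-annulus of $X$ for every $0<\delta'<\delta$. We apply
Theorem \ref{thA} and let $\delta'$ tend to $\delta$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BNY} G. Binyamini, D. Novikov and S. Yakovenko,
\emph{On the number of zeros of Abelian integrals},
Invent. Math. 181 (2010), 227--289.

\bibitem{BPPPSS} L. Buhovsky, J. Payette, I. Polterovich, L. Polterovich,
E. Shelukhin and V. Stojisavljevi\'c,
\emph{Coarse nodal count and topological persistence}, arXiv:2206.06347.

\bibitem{CL} C. J. Christopher and N. G. Lloyd,
\emph{Polynomial systems: a lower bound for the Hilbert numbers},
Proc. Roy. Soc. London Ser. A 450 (1995), 219--224.

\bibitem{vdD} L. van den Dries,
\emph{Tame topology and o-minimal structures},
Cambridge University Press, 1998.

\bibitem{Duff} G. F. D. Duff,
\emph{Limit-cycles and rotated vector fields},
Ann. of Math. 57 (1953), 15--31.

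\bibitem{Ecalle} J. \'Ecalle,
\emph{Introduction aux fonctions analysables et preuve constructive de la
conjecture de Dulac}, Hermann, 1992.

\bibitem{Il91} Yu. Ilyashenko,
\emph{Finiteness theorems for limit cycles}, Amer. Math. Soc., 1991.

\bibitem{Il02} Yu. Ilyashenko,
\emph{Centennial history of Hilbert's 16th problem},
Bull. Amer. Math. Soc. 39 (2002), 301--354.

\bibitem{IL} Yu. Ilyashenko and J. Llibre,
\emph{A restricted version of Hilbert's 16th problem for quadratic vector
fields}, Mosc. Math. J. 10 (2010), 317--335.

\bibitem{IP} Yu. Ilyashenko and A. Panov,
\emph{Some upper estimates of the number of limit cycles of planar vector fields
with applications to Li\'enard equations}, Mosc. Math. J. 1 (2001), 583--599.

\bibitem{Kh} A. G. Khovanskii, \emph{Fewnomials}, Amer. Math. Soc., 1991.

\bibitem{Lundberg} E. Lundberg,
\emph{Limit cycle enumeration in random vector fields},
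Trans. Amer. Math. Soc. 376 (2023).

\bibitem{Milnor} J. Milnor,
\emph{On the Betti numbers of real varieties},
Proc. Amer. Math. Soc. 15 (1964), 275--280.

\bibitem{Perko} L. Perko,
\emph{Differential equations and dynamical systems}, third edition,
Springer, 2001.

\bibitem{Smale} S. Smale,
\emph{Mathematical problems for the next century},
Math. Intelligencer 20 (1998), 7--15.

\bibitem{Wilkie} A. J. Wilkie,
\emph{Model completeness results for expansions of the ordered field of real
numbers by restricted Pfaffian functions and the exponential function},
J. Amer. Math. Soc. 9 (1996), 1051--1094.

\end{thebibliography}

\end{document}
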